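\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=5.8in,textheight=8.4in,centering]{geometry}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\defhead}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\DA}{\mathrm{DA}}

\title{Joint Access and the Cost of\\ Improving on Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching mechanism has bounded report width if an agent can obtain any attainable object with a list of bounded length. P\'apai (2026) shows that a class of trading mechanisms containing Efficiency-Adjusted Deferred Acceptance has unbounded width, and asks whether every efficient Pareto improvement over Deferred Acceptance does. We prove an impossibility for all of these mechanisms when access is joint. Under each of them, some group of agents cannot keep its assignments unless a member lists at least $(1-o(1))\log m/\log\log m$ of the $m$ objects. If agents may withhold acceptable objects but may not add unacceptable ones, the required length is already unbounded for two agents. By contrast, stable mechanisms have joint width one, and an efficient mechanism that dominates the object-optimal stable matching has joint width two.

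Individual access behaves differently. There is an efficient improvement over Deferred Acceptance under which three objects suffice whenever no other agent lists exactly three, in particular when the others submit longer or complete lists. The constant three is optimal. The single-agent question for unrestricted reports of the other agents remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two siblings submit long lists and are admitted to two schools. Could they have been admitted to the same two schools with short lists? Under Deferred Acceptance (DA) they could, since each needs to list only her own school. DA is not Pareto efficient, however, and a large literature proposes efficient mechanisms that leave no student worse off than DA does. We show that none of these mechanisms, existing or yet to be designed, always allows short lists to do the job.

The question comes from P\'apai (2026). She defines the \emph{report width} of a mechanism as the number of objects that one agent may have to list to obtain an attainable object, and calls a mechanism \emph{singleton-attainable} (SA) if listing that object alone is always enough. She proves that no Pareto improvement over DA is SA. She also proves that width is unbounded for the Positional DA-TC mechanisms, which include Efficiency-Adjusted Deferred Acceptance (EADA; Kesten, 2010) and DA followed by Top Trading Cycles. That proof follows the particular way in which these mechanisms select trades. She leaves open whether unbounded width is a defect of those procedures or an unavoidable cost of combining efficiency with the DA guarantee.

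We find that the cost is unavoidable for joint access. The \emph{joint width} of a mechanism is the list length that a group of agents may need in order to keep the assignments of all its members. Every stable mechanism has joint width one (Proposition~\ref{prop:one}). Our main result is that every efficient mechanism that dominates DA has unbounded joint width (Theorem~\ref{thm:group}). Nothing is assumed about how the mechanism selects among efficient matchings, and the group may submit any short lists it likes. Two agents are enough for the impossibility if they may list only objects that they originally found acceptable (Theorem~\ref{thm:pair}). The source of the problem is the agent-optimal guarantee. If the guarantee is lowered to the object-optimal stable matching, efficiency is compatible with joint width two (Proposition~\ref{prop:two}).

The natural way to prove such a result would be to find one profile at which every efficient improvement gives some agent an object that she cannot reach with a short list. We show that no such profile exists. At every profile, some efficient improvement remains compatible with the DA guarantee when any one agent cuts her list to three suitable objects. This yields an efficient improvement over DA for which three objects suffice whenever the other agents' lists are longer than three, and three cannot be replaced by two (Theorem~\ref{thm:three}). Thus the answer to P\'apai's question is negative against complete lists and positive for joint access. We do not settle it as originally posed, for one agent facing arbitrary reports.

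The impossibility therefore has to use several agents who shorten their lists one after another. We build a market on a tree. At each node, two agents have first choices that cannot both be granted. Which of the two DA comes to guarantee depends on who shortens first, and the mechanism must choose between them before it knows. A short list can protect that choice along some branches of the tree, but not along all of them.

The paper is related to several earlier impossibilities. Abdulkadiro\u{g}lu, Pathak, and Roth (2009) and Alva and Manjunath (2019) rule out strategyproof improvements over DA, and P\'apai (2026) extends this to SA improvements. These results exclude width one but do not quantify the failure. Kojima (2010) shows that stability is incompatible with nonbossiness, and Do\u{g}an and Yenmez (2020) study consistency of improvements over DA. Gonczarowski and Thomas (2024) measure how one agent's report affects the matching and the options of another agent under DA and Top Trading Cycles. Ortega, Zhao, and Ziegler (2026) also obtain results that hold for every efficient improvement over DA, concerning average ranks in random markets. Withholding reports are close to the dropping strategies of Kojima and Pathak (2009).

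We borrow three tools. The layers of our market adapt the blocks in the proof of Theorem~4 of P\'apai (2026). Our guarantees rest on the fact that DA dominates every envy-free matching (Balinski and S\"onmez, 1999; Wu and Roth, 2018). The positive result uses the highest-priority claims of Erdil and Ergin (2008) and a sequential deletion of claims in the spirit of Kesten (2010) and Tang and Yu (2014).

Section~\ref{sec:model} presents the model and Section~\ref{sec:joint} defines joint width. Section~\ref{sec:fail} proves the impossibility theorems. Section~\ref{sec:individual} treats individual access. Section~\ref{sec:implications} compares the results and discusses their implications, and Section~\ref{sec:conclusion} concludes. The Appendix contains one omitted proof.

\section{Model}\label{sec:model}

A \emph{market} consists of a finite set $I$ of agents and a set $C$ of $m$ objects. Object $c$ has a capacity $q_c\ge1$ and a strict priority order over $I$. Agent $i$ reports an ordered list $R_i$ of acceptable objects. She prefers every listed object to being unmatched, and being unmatched to every unlisted object. A list is \emph{$b$-bounded} if it contains at most $b$ objects. The \emph{restriction} of a list to a set of objects deletes all other objects and keeps the order.

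A \emph{matching} $\mu$ gives each agent $i$ an object or the outside option, denoted by $\mu_i$, and respects capacities. We write $\mu(c)$ for the set of agents assigned to $c$. Fix a profile $R$. The matching is \emph{individually rational} if every matched agent lists her object. Agent $i$ is a \emph{claimant} of $c$ if she prefers $c$ to $\mu_i$. The matching is \emph{envy-free} if no claimant of an object has higher priority there than an agent assigned to it. Envy-freeness permits empty seats. The matching is \emph{stable} if it is individually rational and envy-free and every object with a claimant is full.

A matching $\nu$ \emph{dominates} $\mu$ if every agent weakly prefers $\nu$ to $\mu$. It is \emph{efficient} if no other matching dominates it. We write $\DA(R)$ for the outcome of agent-proposing Deferred Acceptance (Gale and Shapley, 1962). A mechanism $\varphi$ selects a matching at every profile of every market. It \emph{dominates DA} if $\varphi(R)$ dominates $\DA(R)$ at every $R$. Since DA is not efficient, the efficient mechanisms that dominate DA are exactly the efficient Pareto improvements over DA.

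We use two known facts, whose short proofs we include.

\begin{lemma}[Envy-free guarantees]\label{lem:ef}
If $\mu$ is individually rational and envy-free at $R$, then $\DA(R)$ dominates $\mu$.
\end{lemma}

\begin{proof}
Otherwise, consider the first round of DA in which some agent $i$ is rejected by $c=\mu_i$. Then $c$ holds $q_c$ agents with higher priority than $i$, and one of them, $i'$, is not in $\mu(c)$. She applied to $c$ without having been rejected by $\mu_{i'}$, so she prefers $c$ to $\mu_{i'}$. This contradicts envy-freeness.
\end{proof}

\begin{lemma}[Participation]\label{lem:count}
If $\nu$ dominates a stable matching $\mu$, then both match the same agents and $|\nu(c)|=|\mu(c)|$ for every object $c$.
\end{lemma}

\begin{proof}
An object that is not full at $\mu$ has no claimant and so receives no new agent. Hence $|\nu(c)|\le|\mu(c)|$ for every $c$. Since every agent matched at $\mu$ is matched at $\nu$, both conclusions follow.
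\end{proof}

We also use the following repeatedly. If a stable matching is given and an agent restricts her list without deleting her own assignment, the matching remains stable.

\section{Joint access and joint width}\label{sec:joint}

\defhead{Joint width} The \emph{joint width} $K_m(\varphi)$ is the smallest $b\ge1$ with the following property. For every market with $m$ objects, every profile $R$, and every group $A\subseteq I$, there are $b$-bounded lists $R'_A$ such that
\[
\varphi_i(R'_A,R_{-A})=\varphi_i(R)\qquad\text{for every }i\in A.
\]

\medskip

The group may choose its new lists freely and in coordination, and the assignments of outsiders may change. For an individually rational mechanism, allowing only groups of one agent gives the report width $k_m(\varphi)$ of P\'apai (2026). Thus $k_m(\varphi)\le K_m(\varphi)\le m$.

Passing from individuals to groups costs nothing for the standard mechanisms. Recall that a mechanism is \emph{nonbossy} if an agent cannot change the matching without changing her own assignment.

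\begin{proposition}[Joint width one]\label{prop:one}
Every stable mechanism has joint width one. So does every individually rational, nonbossy SA mechanism.
\end{proposition}

\begin{proof}
Let every member of $A$ list only her assignment, or nothing if she is unmatched. If $\varphi$ is stable, then $\varphi(R)$ remains stable. All stable matchings at the new profile match the same agents, by Lemmas~\ref{lem:ef} and~\ref{lem:count}, so every member keeps her assignment. If $\varphi$ is individually rational, nonbossy and SA, make the replacements one at a time. None changes the matching (P\'apai, 2026, Observation~2).
\end{proof}

Efficiency can also be combined with a stable guarantee at little cost. Given a profile and an order of the agents, the \emph{serial improvement} of a matching $\mu$ is the matching that is best for the first agent among those dominating $\mu$, subject to that best for the second agent, and so on. It is efficient, since any matching that dominates it also dominates $\mu$.

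\begin{proposition}[The object-optimal guarantee]\label{prop:two}
Let $\psi$ select the serial improvement of the object-optimal stable matching, for a fixed order of agents. Then $\psi$ is efficient, has joint width at most two, and is not SA.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

Under $\psi$, one entry secures an agent's guarantee and one names her final object. This gives a mechanism whose width is exactly two for a procedural reason, as P\'apai (2026, Section~11) requests. The next section shows that nothing of the kind is possible with the agent-optimal guarantee.

\section{What causes joint access to fail?}\label{sec:fail}

\subsection{Tree markets}\label{sec:tree}

Fix $b\ge1$ and let $H=b+1$. Let $T$ be a finite tree with root $o$, all of whose leaves have depth $H$. For a leaf $\lambda$, write $\lambda_t$ for its ancestor at depth $t$, so that $\lambda_0=o$ and $\lambda_H=\lambda$. We say that $\lambda$ is \emph{below} each of $\lambda_0,\dots,\lambda_H$.

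The \emph{tree market} on $T$ has unit capacities. Each leaf $\lambda$ has objects $g^\lambda_0,\dots,g^\lambda_H$ and $x^\lambda_1,\dots,x^\lambda_H$, and we write $x^\lambda_0=g^\lambda_0$. It has a \emph{traveler} $j^\lambda$ and agents $p^\lambda_t,a^\lambda_t$ for $t=1,\dots,H$. Each node $v$ has an object $z_v$ and a \emph{guard} $n_v$. Each node $v\ne o$ has four more objects $c_v,c'_v,d_v,d'_v$ and four more agents $r_v,r'_v,s_v,s'_v$. We drop the superscript $\lambda$ when the leaf is clear.

Table~\ref{tab:market} gives the initial profile $R$. The last object on an agent's list is her \emph{home}. Every object is the home of exactly one agent, its \emph{owner}, who has the highest priority there. The last column lists the agents who come next in that priority order. All remaining agents follow in any order.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
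\begin{tabular}{@{}lll@{}}
\toprule
Agent & List & Next in priority at her home\\
\midrule
$j^\lambda$ & $(g_H,\dots,g_1,g_0)$ & $n_o,\ p_1$\\
$p^\lambda_t$ & $(x_{t-1},\,c_{\lambda_t},\,g_t)$ & $j^\lambda,\ a_t$\\
$a^\lambda_t$ & $(g_t,\,x_t)$ & $n_{\lambda_t}$, then $p_{t+1}$ if $t<H$\\
\midrule
$n_v$ & all $x^\lambda_t$ with $\lambda$ below $v$, then $z_v$ & $s_v$ if $v\ne o$\\
$r_v$ & $(c'_v,\,d_v,\,c_v)$ & all $p^\lambda_t$ with $\lambda$ below $v$, then $r'_v$\\
$r'_v$ & $(c_v,\,c'_v)$ & $r_v$\\
$s_v$ & $(z_v,\,d'_v,\,d_v)$ & $r_v,\ s'_v$\\
$s'_v$ & $(d_v,\,d'_v)$ & $s_v$\\
\bottomrule
\end{tabular}
\caption{The tree market. In the lower panel, $t$ is the depth of $v$, and entries indexed by leaves appear in any fixed order.}
\label{tab:market}
\end{table}

We will \emph{extend} this market in two ways. We add agents called \emph{witnesses}, each the owner of a new home, and we put additional objects at the top of the lists of some $r_v$ and $n_v$. The priorities displayed in the table are unchanged. In particular, at any object other than her home, a witness ranks below all the agents named for that object. Everything in this subsection holds for any such extension. A profile is \emph{admissible} if it differs from the initial one only in the lists of travelers, guards and witnesses.

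Giving every agent her home if she lists it is envy-free. By Lemma~\ref{lem:ef}, a mechanism that dominates DA therefore gives each agent who lists her home an object at least as good. At the initial profile every agent is matched and every home is assigned.

The market works as follows. When the guard $n_{\lambda_{t-1}}$ stops listing $x_{t-1}$, a traveler at $g_{t-1}$ can advance to $g_t$, and $p_t$ gets her first choice. If all travelers below $v=\lambda_t$ advance, DA guarantees $d_v$ to $s'_v$. If one of them has dropped $g_t$, a different cycle opens and DA guarantees $z_v$ to $s_v$. We now make this precise.

\defhead{Steps and exposed nodes} A traveler \emph{takes step $t$} if she lists $g_t$ and either omits $g_{t-1}$ or ranks it below $g_t$. With her initial list she takes every step. Let $o=v_0,v_1,\dots,v_t=v$ be the path to a node $v$ of depth $t\ge1$. At an admissible profile, $v$ is \emph{exposed} if:
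\begin{enumerate}[label=(E\arabic*),nosep]
\item $n_v$ has her initial list;
\item for $1\le i\le t$ and every $\lambda$ below $v_i$, the guard $n_{v_{i-1}}$ does not list $x^\lambda_{i-1}$;
\item for $1\le i<t$, every traveler below $v_i$ takes step $i$.
\end{enumerate}
An exposed node has \emph{type 0} if every traveler below it takes step $t$, and \emph{type 1} otherwise.

\medskip

Let $v$ be exposed. For a leaf $\lambda$ not below $v$, let $\delta(\lambda)$ be the largest $i$ with $\lambda_i=v_i$. For $\lambda$ below $v$, let $\delta(\lambda)=t$ if $j^\lambda$ takes step $t$, and $\delta(\lambda)=t-1$ otherwise. Define a matching $\mu^v$ by placing every agent at home and then making the following moves.
\begin{enumerate}[label=(M\arabic*),nosep]
\item For each $\lambda$ with $\delta=\delta(\lambda)\ge1$, give $g_\delta$ to $j^\lambda$, give $x_{i-1}$ to $p_i$ for $1\le i\le\delta$, and give $g_i$ to $a_i$ for $1\le i<\delta$.
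\item If $v$ has type 0, let $r_v$ and $r'_v$ exchange homes, and let $s_v$ and $s'_v$ exchange homes.
\item If $v$ has type 1, consider the leaves $\lambda$ below $v$ with $\delta(\lambda)=t-1$. Let $\lambda^*$ be the one whose agent $p^\lambda_t$ has the highest priority at $c_v$. Give $c_v$ to $p^{\lambda^*}_t$, $d_v$ to $r_v$, $z_v$ to $s_v$, $x^{\lambda^*}_t$ to $n_v$, and $g^{\lambda^*}_t$ to $a^{\lambda^*}_t$.
\end{enumerate}
Each move permutes the homes of the agents involved, and different moves involve different agents. Finally, leave unmatched any agent who is still at home but no longer lists it.

\begin{lemma}[Guarantees at an exposed node]\label{lem:exposed}
The matching $\mu^v$ is individually rational and envy-free. Hence a mechanism that dominates DA gives $d_v$ to $s'_v$ if $v$ has type 0, and gives $z_v$ to $s_v$ if $v$ has type 1.
\end{lemma}

\begin{proof}
For every leaf $\lambda$ and every $1\le i\le\delta(\lambda)$, the traveler takes step $i$, and $n_{\lambda_{i-1}}$ does not list $x_{i-1}$. In particular, if $\delta(\lambda)\ge1$, she lists $g_{\delta(\lambda)}$ and prefers it to every $g_i$ with $i<\delta(\lambda)$. All other agents who move have their initial lists. Thus $\mu^v$ is individually rational.

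An object that is empty or held by its owner causes no violation of envy-freeness. For each other object we check the agents ranked above its holder.

\emph{Objects moved in (M1).} At $x_{i-1}$, the agents above $p_i$ are the owner and $n_{\lambda_{i-1}}$. The guard does not list it. The owner is either the traveler, who prefers $g_\delta$, or $a_{i-1}$, who has her first choice. At $g_i$ with $1\le i<\delta$, the agents above $a_i$ are $p_i$, who has her first choice, and the traveler, who prefers $g_\delta$. At $g_\delta$, only $p_\delta$ is above the traveler, and she has her first choice.

\emph{Objects moved in (M2).} At $c_v$, the agents above $r'_v$ are $r_v$, who prefers $c'_v$, and the agents $p^\lambda_t$, who all have their first choices. At $d_v$, the agents above $s'_v$ are $s_v$, who prefers $d'_v$, and $r_v$, who prefers $c'_v$. The owners of $c'_v$ and $d'_v$ have their first choices.

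\emph{Objects moved in (M3).} At $c_v$, the agents above $p^{\lambda^*}_t$ are $r_v$, who prefers $d_v$, and agents $p^\lambda_t$ with $\delta(\lambda)=t$, who have their first choices. The owners of $d_v$ and $x^{\lambda^*}_t$ have their first choices, and the owner of $z_v$ prefers $x^{\lambda^*}_t$. At $g^{\lambda^*}_t$, the agents above $a^{\lambda^*}_t$ are $p^{\lambda^*}_t$, who prefers $c_v$, and the traveler. The traveler does not take step $t$. So either she omits $g_t$, or she lists $g_{t-1}$ above it and holds $g_{t-1}$.

Thus $\mu^v$ is envy-free. The last statement follows from Lemma~\ref{lem:ef}, because $d_v$ is the first choice of $s'_v$ and $z_v$ is the first choice of $s_v$.
\end{proof}

The next lemma shows that we can reach an exposed node of a prescribed type, whatever short lists the agents adopt.

\defhead{Scheme} A \emph{scheme} is a subtree $S$ of $T$ containing the root, with a label $0$ or $1$ on each of its other nodes. The root, and every node with label 1 and depth less than $H$, has exactly $b+1$ children in $S$. A node with label 0 has none.

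\medskip

To \emph{call} a traveler or a guard is to have her list replaced by some $b$-bounded list, over which we have no control. The witnesses' lists may change arbitrarily at the same time. All other lists stay fixed.

\begin{lemma}[Descent]\label{lem:descent}
For every scheme $S$, we can make calls, starting from the initial profile, until some node $v$ of $S$ is exposed and its type equals its label. All travelers who are called are called before any guard, and the only guards called are those of the proper ancestors of $v$.
\end{lemma}

\begin{proof}
First call the travelers of all nodes of $S$ that have depth $H$ and label 1. No traveler below a node with label 0 is among them.

We then move down $S$ from $u=o$. We maintain that $u$ is the root or an exposed node with label 1 and type 0. Such a node has depth less than $H$. Otherwise its traveler has been called and takes all $H$ steps, so her list contains $H>b$ objects.

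Let $u$ have depth $t-1$, and call $n_u$. Her new list has at most $b$ objects, while $u$ has $b+1$ children in $S$. Hence there is a child $v$ in $S$ such that she lists no $x^\lambda_{t-1}$ with $\lambda$ below $v$. This node is exposed. If its label is 0, all travelers below it have their initial lists, so its type is 0 and we stop. If its label and its type are both 1, we also stop. Otherwise it has label 1 and type 0, and we continue with $u=v$. Since we cannot continue to depth $H$, we eventually stop.
\end{proof}

\subsection{Groups}\label{sec:groups}

\begin{theorem}[Unbounded joint width]\label{thm:group}
Let $\varphi$ be an efficient mechanism that dominates DA. For every $b\ge1$,
\[
K_m(\varphi)>b\qquad\text{whenever}\qquad m\ge(2b+18)(b+1)^{b+1}.
\]
Consequently, $K_m(\varphi)\ge(1-o(1))\log m/\log\log m$. The bound is witnessed by a market with unit capacities that does not depend on $\varphi$.
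\end{theorem}

\begin{proof}
Let $T$ be the complete $(b+1)$-ary tree of height $H$. For each $v\ne o$, add a witness $f^0_v$ with list $(d_v,e^0_v)$ and a witness $f^1_v$ with list $(z_v,e^1_v)$, where $e^0_v$ and $e^1_v$ are their homes. Put $e^0_v$ at the top of the list of $r_v$, and $e^1_v$ at the top of the list of $n_v$.

The tree has $L=(b+1)^{b+1}$ leaves and at most $2L$ nodes other than the root. So there are at most $(2b+3)L+14L+1\le(2b+18)L$ objects. Add objects that nobody initially lists until there are $m$. They are empty in every $\mu^v$ and play no role. Let $\nu=\varphi(R)$.

\smallskip
\noindent\emph{Step 1: at every $v\ne o$, either $f^0_v$ holds $d_v$ or $f^1_v$ holds $z_v$.}
The object $z_v$ is assigned, and only $n_v$, $s_v$ and $f^1_v$ list it. If $n_v$ holds it, then $f^1_v$ is at home and the two gain by exchanging, contrary to efficiency. Suppose that $s_v$ holds it. Then $s'_v$ holds $d'_v$, since no third agent lists $d'_v$. So $d_v$ is held by $r_v$ or $f^0_v$. If $r_v$ holds it, then $f^0_v$ is at home and again the two gain by exchanging. This proves the claim.

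\smallskip
\noindent\emph{Step 2: the contradiction.}
Give $v$ the label 0 if $f^0_v$ holds $d_v$, and the label 1 otherwise. The root and the nodes with no proper ancestor labeled 0 form a scheme $S$. Let $W$ consist of the witnesses $f^\beta_v$, where $v\ne o$ is in $S$ and $\beta$ is its label.

Suppose that $K_m(\varphi)\le b$. To call an agent $i$, apply the definition of joint width to the group $W\cup\{i\}$ at the current profile. After every call, each member of $W$ still receives her object in $\nu$. By Lemma~\ref{lem:descent}, we reach a profile with an exposed node $v$ in $S$ whose type equals its label. If the label is 0, then $d_v$ goes to $f^0_v$, but Lemma~\ref{lem:exposed} gives it to $s'_v$. If the label is 1, then $z_v$ goes to $f^1_v$, but Lemma~\ref{lem:exposed} gives it to $s_v$. Both are impossible.

The asymptotic bound follows because the logarithm of the threshold is $(1+o(1))\,b\log b$.
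\end{proof}

The proof uses efficiency at the initial profile only. At later profiles it uses only the DA guarantee. The theorem therefore survives if agents may attach arbitrary messages to their short lists.

One may instead ask that an agent be able to shorten her list without affecting anyone. That requirement fails even without efficiency.

\begin{proposition}[No bounded replication]\label{prop:rep}
Let $\varphi$ dominate DA and let $b\ge1$. There are a market, a profile $R'$ and an agent $i$ such that no $b$-bounded list $L_i$ satisfies $\varphi(L_i,R'_{-i})=\varphi(R')$.
\end{proposition}

\begin{proof}
Use the tree market on the complete $(b+1)$-ary tree, with no witnesses, and let $\nu=\varphi(R)$. Give $v$ the label 1 if $s'_v$ holds $d_v$, and the label 0 otherwise. At a node with label 1, $s_v$ must hold $d'_v$, so she does not hold $z_v$. Form a scheme as above. If the proposition were false, every call could be made without changing the outcome $\nu$. Lemmas~\ref{lem:exposed} and~\ref{lem:descent} would then contradict the label of some node.
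\end{proof}

\subsection{Pairs}\label{sec:pairs}

The groups in Theorem~\ref{thm:group} are large, because each node of the scheme has its own witness. We now encode an entire scheme in the assignment of a single witness. This requires that agents not add objects to their lists.

\defhead{Withholding} A list $R'_i$ is obtained from $R_i$ by \emph{withholding} if it contains only objects listed in $R_i$. Their order may change.

\begin{theorem}[Two agents]\label{thm:pair}
Let $\varphi$ be an efficient mechanism that dominates DA, and let $b\ge1$. There are a unit-capacity market, a profile and two agents such that no two $b$-bounded lists obtained by withholding give both agents their assignments at that profile.
\end{theorem}

\begin{proof}
\emph{The tree.} A \emph{plan} is a finite ordered rooted tree whose vertices other than the root carry labels 0 or 1, subject to the branching rule of a scheme. Its \emph{code} is the string of these labels in depth-first preorder. When a code is read from left to right, the bits read so far determine whether the plan is complete. If it is not, they determine the depth and the parent of the next vertex, and either bit may come next.

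The nodes of $T$ are a root $o$ and all proper prefixes of codes, including the empty string $\varepsilon$. A prefix $v$ stands for the vertex whose label is read immediately after $v$. Its parent in $T$ is the node that stands for the parent of this vertex. The following properties hold for every node $v\ne o$ and every $\beta\in\{0,1\}$.
\begin{enumerate}[label=(T\arabic*),nosep]
\item The string $v\beta$ is a node or a code.
\item Every proper descendant of $v$ begins with $v1$. If $v$ has depth less than $H$, then $v1$ is a child of $v$. So all leaves have depth $H$.
\item If a node begins with $v\beta$, then each of its ancestors either begins with $v\beta$ or lies on the path from $o$ to $v$.
\item For each code $w$, the root and the proper prefixes of $w$ form a scheme $S_w$, in which $v$ has label $\beta$ if $w$ begins with $v\beta$.
\end{enumerate}
Property (T3) holds because the vertices of a subtree are consecutive in preorder. The others are immediate from the definitions.

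\smallskip
\noindent\emph{The extension.} For each node $v\ne o$, define
\[
E(v0)=\{d_v\},\qquad E(v1)=\{c_v,c'_v\}.
\]
For each code $w$, add a witness $f_w$ who lists $E(w)$ and then her home $e_w$. For each node $u\notin\{o,\varepsilon\}$, put $E(u)$ at the top of the list of $r_u$. Put all the homes $e_w$ at the top of the list of $r_\varepsilon$. Let $R$ be the resulting initial profile and let $\nu=\varphi(R)$.

\smallskip
\noindent\emph{Step 1: some witness $f_w$ holds an object in $E(w)$.}
Suppose that all witnesses are at home. Say that $r_v$ is \emph{inside} if she holds $c_v$, $c'_v$ or $d_v$. Then $r_\varepsilon$ is inside.

Suppose that $r_v$ is inside, and choose $\beta$ so that her object is in $E(v\beta)$. If $\beta=1$, the other object of $E(v1)$ is held by $r'_v$, who lists nothing else. In either case, no object of $E(v\beta)$ is available to the next agent, who is $r_{v\beta}$ if $v\beta$ is a node and $f_{v\beta}$ if it is a code. That agent therefore prefers the object of $r_v$ to her own, and she is inside if $v\beta$ is a node.

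Repeating this from $v=\varepsilon$, we reach a code $w$ through a sequence of distinct agents, each of whom prefers the object of her predecessor. The first agent, $r_\varepsilon$, prefers the object $e_w$ of the last. This cycle contradicts efficiency.

\smallskip

Fix such a code $w$ and write $f=f_w$. Suppose that the theorem fails in this market. To call an agent $i$, let the pair $\{f,i\}$ withhold down to $b$-bounded lists that preserve both assignments. Throughout, every agent lists only objects from her initial list, and $f$ receives $\nu_f\in E(w)$. Apply Lemma~\ref{lem:descent} to $S_w$. We reach a profile $R'$ with an exposed node $v$, of depth $t$, whose type $\beta$ is such that $w$ begins with $v\beta$.

\smallskip
\noindent\emph{Step 2: every traveler still lists her home.}
Consider the first call after which a traveler $j^\lambda$ omits $g^\lambda_0$. No guard has been called yet. Give $g^\lambda_0$ to $n_o$, and give every other agent her home if she lists it. This matching is individually rational and envy-free, since only $j^\lambda$ ranks above $n_o$ at $g^\lambda_0$. By Lemma~\ref{lem:ef}, $\varphi$ matches every agent other than $f$ and $j^\lambda$, and gives $n_o$ an object better than $z_o$. It also matches $f$ and $j^\lambda$, who were matched before the call. There are as many agents as objects, so $z_o$ is assigned. But only $n_o$ lists $z_o$, a contradiction.

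\smallskip
\noindent\emph{Step 3: a set that $f$ cannot enter.}
Let $U$ be the set of nodes that begin with $v\beta$. Let $\Lambda$ consist of the leaves in $U$, together with $v$ if $v$ is a leaf and $\beta=1$. By (T2), $\Lambda$ contains all leaves below $v$ if $\beta=1$, and none if $\beta=0$. Define
\[
X=E(v\beta)\ \cup\ \{c_u,c'_u,d_u,d'_u,z_u:u\in U\}\ \cup\ \{g^\lambda_i,x^\lambda_i:\lambda\in\Lambda,\ i\ge\delta(\lambda)\}.
\]
Then $X$ contains $E(u)$ for every node or code $u$ that begins with $v\beta$. In particular, $\nu_f\in X$. We claim that each object of $X$ is held at $\mu^v$ by an agent other than $f$, and that this agent prefers no object outside $X$ to it.

\emph{Objects in $E(v\beta)$.} If $\beta=0$, then $d_v$ is held by $s'_v$, whose first choice it is. If $\beta=1$, then $c'_v$ is held by $r'_v$, who prefers only $c_v$. Also $c_v$ is held by $p^{\lambda^*}_t$, who prefers only $x^{\lambda^*}_{t-1}$. This object is in $X$ because $\delta(\lambda^*)=t-1$.

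\emph{Objects of a node $u\in U$.} Its five agents are at home and have their initial lists. Apart from objects of $u$, they list only $E(u)$ and the objects $x^\lambda_i$, where $\lambda$ is below $u$ and $i$ is the depth of $u$. These leaves are in $\Lambda$. They satisfy $\delta(\lambda)<i$, since $u$ is not on the path to $v$.

\emph{Objects of a leaf $\lambda\in\Lambda$.} Write $\delta=\delta(\lambda)$. The traveler holds $g_\delta$, by Step~2 if $\delta=0$. Since she has only withheld objects and takes steps $1,\dots,\delta$, she prefers to it only objects $g_i$ with $i>\delta$. With two exceptions, treated next, each $x_i$ with $i\ge\max\{\delta,1\}$ is held by $a_i$, and each $g_i$ with $i>\delta$ is held by $p_i$. Agent $a_i$ prefers only $g_i$. Agent $p_i$ prefers only $x_{i-1}$ and $c_{\lambda_i}$. By (T3), the node $\lambda_i$ is in $U$ or on the path to $v$. In the second case, $i>\delta$ forces $\lambda_i=v$ and $\beta=1$. So $c_{\lambda_i}\in X$ in both cases.

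The exceptions arise when $\beta=1$ and $\lambda=\lambda^*$. The object $g_t$ is held by $a_t$, whose first choice it is. The object $x_t$ is held by $n_v$, who prefers only objects $x^{\lambda'}_t$ with $\lambda'$ below $v$. These are in $X$. This proves the claim.

By Lemmas~\ref{lem:ef} and~\ref{lem:exposed}, $\varphi(R')$ dominates $\mu^v$. The $|X|$ agents who hold $X$ at $\mu^v$ therefore receive objects in $X$, and none is left for $f$. This contradicts $\varphi_f(R')=\nu_f\in X$.
\end{proof}

A code has at most $N=2(b+1)^{b+1}$ bits, so this market has at most $(2b+10)2^N$ objects. The lower bound for pairs thus grows at least as $(1-o(1))\log\log m/\log\log\log m$.

The restriction to withholding has a second interpretation. Suppose that objects may declare agents ineligible, and that ineligible pairs can be matched neither by DA nor by the mechanism. Make each agent eligible exactly for the objects on her initial list. Any other entry is then only a message, and the same proof applies with these entries ignored. In that model Theorem~\ref{thm:pair} holds for arbitrary reports.

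\section{Individual access}\label{sec:individual}

The preceding proofs pass through many profiles, at which more and more agents have shortened their lists. We now show that this cannot be avoided.

\begin{theorem}[Three objects]\label{thm:three}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item At every profile $R$ of every market, there is an efficient matching $\nu$ that dominates $\DA(R)$ and has the following property. Every matched agent $i$ has a restriction $L_i$ of $R_i$ to at most three objects, headed by $\nu_i$, such that $\nu$ dominates $\DA(L_i,R_{-i})$.
\item There is an efficient mechanism that dominates DA under which, if no list in $R_{-i}$ has exactly three objects, every object attainable for $i$ at $R_{-i}$ is attainable with a $3$-bounded list.
\item Under every efficient mechanism that dominates DA, some agent needs three objects to obtain an attainable object, at a profile where all other lists are complete.
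\end{enumerate}
\end{theorem}

We first order the agents so that nobody can change the DA assignment of an earlier agent by dropping claims.

\begin{lemma}[An order of no influence]\label{lem:order}
Let $\mu=\DA(R)$. The agents can be numbered $1,\dots,n$ so that the following holds for every matched agent $j$ and every restriction $L$ of $R_j$ that contains $\mu_j$:
\[
\DA_i(L,R_{-j})=\mu_i\qquad\text{for all }i\le j.
\]
\end{lemma}

\begin{proof}
For each object $c$ with a claimant at $\mu$, let $\pi(c)$ be its highest-priority claimant. If she is matched, draw an arrow from $c$ to her object. These arrows form no cycle. Otherwise, move $\pi(c)$ to $c$ for every $c$ on the cycle. The resulting matching is individually rational and Pareto-improves $\mu$. It is also envy-free, since every remaining claimant of such a $c$ ranks below $\pi(c)$ and below all agents in $\mu(c)$. This contradicts Lemma~\ref{lem:ef}.

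Order the objects so that every arrow points to an earlier object. Number the unmatched agents first, and then the matched agents in the order of their objects, breaking ties arbitrarily.

Let $\mu'=\DA(L,R_{-j})$. Since $\mu$ is stable at $(L,R_{-j})$, it is dominated by $\mu'$. By Lemma~\ref{lem:count}, unmatched agents remain unmatched and every object has the same number of agents. We show by induction that $\mu'(c)=\mu(c)$ for every object $c$ up to and including $\mu_j$.

If this first fails at $c$, then $c$ has a new member, who is a claimant of $c$ at $\mu$. So $\pi(c)$ exists. At $\mu$ she is unmatched or holds an earlier object. Hence she is not $j$, and she has the same assignment at $\mu'$. She therefore claims $c$ at $\mu'$ and has higher priority than the new member. This contradicts the stability of $\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(a) and (b)]
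(a) Let $\mu=\DA(R)$ and number the agents as in Lemma~\ref{lem:order}. Set $R^0=R$. For $j=1,\dots,n$, let $y_j=\DA_j(R^{j-1})$, and obtain $R^j$ from $R^{j-1}$ by restricting the list of $j$ to the objects among $y_j$ and $\mu_j$.

The matching $\DA(R^{j-1})$ remains stable at $R^j$, so $\DA(R^j)$ dominates it at $R^j$. All lists are restrictions of the original ones, so it also does at $R$. Let $\nu$ be any matching that is efficient at $R$ and dominates $\DA(R^n)$ at $R$. Then $\nu$ dominates $\DA(R^j)$ for every $j$, including $\mu=\DA(R^0)$.

Fix a matched agent $j$, and let $L_j$ be the restriction of $R_j$ to $\{\nu_j,y_j,\mu_j\}$. Its first entry is $\nu_j$. Let $\mu'=\DA(L_j,R_{-j})$. By Lemma~\ref{lem:order}, every agent $i\le j$ has $\mu'_i=\mu_i$. The profile $R^j$ arises from $(L_j,R_{-j})$ by restricting the lists of these agents, without deleting their assignments at $\mu'$. So $\mu'$ is stable at $R^j$. It is therefore dominated by $\DA(R^j)$, and hence by $\nu$.

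(b) If exactly one agent lists exactly three objects, select the serial improvement of $\DA(R)$ with that agent first. At every other profile, select a matching $\nu$ given by part~(a). This mechanism is efficient and dominates DA.

Suppose that no list in $R_{-i}$ has exactly three objects, and that $i$ obtains $c$ with a list $R_i$ of more than three. Then the outcome is $\nu$ and $c=\nu_i$. Take $L_i$ and, if necessary, append objects at its end until it has exactly three. This does not change the DA outcome, because $i$ receives $\mu_i$ and never applies to the appended objects. At the new profile $i$ chooses first, $\nu$ dominates the DA outcome, and $\nu$ gives her the first object on her list. So she obtains $c$.
\end{proof}

The following example proves part~(c).

\begin{example}[Two objects do not suffice]\label{ex:two}
There are six objects $w,g,x,u,c,z$ with unit capacities and seven agents. The lists begin as shown and continue with all remaining objects in any order. Each of the first six agents owns the last object displayed on her list.
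\[
\begin{array}{llll}
R_j=(u,g,w,\dots) & R_p=(w,z,c,g,\dots) & R_a=(g,x,\dots) & R_h=(x,u,\dots)\\
R_s=(x,c,\dots) & R_n=(c,w,z,\dots) & R_d=(z,\dots)
\end{array}
\]
The priority orders begin as follows:
\[
w:(j,n,p),\quad g:(p,j,a),\quad x:(a,s,h),\quad u:(h,j),\quad c:(s,p,n),\quad z:(n,d,p).
\]
Let $\varphi$ be efficient and dominate DA. At $R$, the six owners receive their homes or better objects, so $d$ is unmatched.

We claim that $j$ gets $u$ or $n$ gets $c$. Suppose not. Then $h$ holds $u$. If $p$ holds $g$, then $j$ holds $w$ and the two gain by exchanging. If $p$ holds $c$, then $n$ holds $z$ and the two gain by exchanging. If $p$ holds $w$, or if she holds $z$ and so $n$ holds $w$, then $j$ holds $g$ and $a$ holds $x$. Giving $u$ to $j$, $x$ to $h$ and $g$ to $a$ is then an improvement. Every case contradicts efficiency.

In the four matchings below, an owner who is not mentioned stays at home if she lists it, and any other agent not mentioned is unmatched. Each matching is individually rational and envy-free, so Lemma~\ref{lem:ef} applies to it.

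Suppose that $j$ submits a $2$-bounded list containing $u$. If it omits $g$, give $g$ to $a$, $c$ to $p$ and $x$ to $s$. Then $\varphi$ gives $x$ to $s$, and hence $u$ to $h$. If it contains $g$, it omits $w$. Give $w$ to $n$ and $z$ to $d$. Then $\varphi$ matches the six other agents. In neither case does $j$ get $u$.

Suppose that $n$ submits a $2$-bounded list containing $c$. If it omits $w$, give $g$ to $j$ and $w$ to $p$. Then $\varphi$ gives the four objects $u,g,x,c$ to $j,h,a,s$. If it contains $w$, it omits $z$. Give $z$ to $d$. Then $\varphi$ matches the six other agents. In neither case does $n$ get $c$.

Thus $j$ or $n$ needs at least three objects to obtain her assignment. \hfill$\diamond$
\end{example}

\section{Classification and implications}\label{sec:implications}

Table~\ref{tab:summary} records the smallest width that can be achieved under each requirement.

\begin{table}[H]
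\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.34\textwidth}p{0.30\textwidth}p{0.26\textwidth}@{}}
\toprule
Requirement & Individual access & Joint access\\
\midrule
Stable & One & One (Proposition~\ref{prop:one})\\
Efficient, dominates the object-optimal stable matching & Two & Two (Proposition~\ref{prop:two})\\
Efficient, dominates DA & Three, if no other list has length three (Theorem~\ref{thm:three}) & Unbounded (Theorems~\ref{thm:group} and~\ref{thm:pair})\\
\bottomrule
\end{tabular}
\caption{The smallest achievable width}
\label{tab:summary}
\end{table}

The entry two is optimal for its row, because the last paragraph of the Appendix applies to every efficient mechanism that dominates a stable one.

The last column shows that the dichotomy observed by P\'apai (2026) cannot be escaped by a better choice of trades. A district that promises both efficiency and the DA assignments cannot also promise that some fixed list length always preserves what families could obtain. This is so even for a family with two children, in a system where schools have eligibility requirements. The results are worst-case statements, and the markets that establish them are large. They say nothing about how often long lists are needed in practice.

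The middle column shows that individual access is much cheaper than the existing procedures suggest. One entry names the target, one secures the DA assignment, and one records the agent's position at the moment when her other claims are deleted. The order of deletion matters. It is fixed by the claims at the original DA matching and is not recomputed as the matching improves.

\section{Conclusion}\label{sec:conclusion}

Every efficient Pareto improvement over DA has unbounded joint width, and two agents suffice when reports may only withhold objects. Neither stable mechanisms nor the serial improvement of the object-optimal stable matching has this defect. For one agent facing complete lists, the optimal width is exactly three.

It remains open whether some efficient improvement over DA has bounded individual width at all profiles. Our results restrict both possible answers. A proof of unboundedness must use profiles at which other agents already submit short lists, by Theorem~\ref{thm:three}. A mechanism with bounded width must sometimes let an agent shorten her list only by changing the assignments of others, by Proposition~\ref{prop:rep}. We also do not know the exact growth rate of the optimal joint width, or whether groups of bounded size suffice when arbitrary objects may be listed.

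\appendix
\section{Omitted proof}

We use the following standard facts (Roth and Sotomayor, 1990, Chapter~5). The object-optimal stable matching is dominated by every stable matching. At each object, the lowest-priority agent that it assigns ranks weakly above the lowest-priority agent assigned by any other stable matching. We also use that DA is strategyproof (Dubins and Freedman, 1981; Roth, 1982).

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Fix $R$ and $i$, and let $\mu$ be the object-optimal stable matching at $R$. Obtain $R'$ by restricting $R_i$ to the objects among $\psi_i(R)$ and $\mu_i$. By Lemma~\ref{lem:count}, this list is empty if $i$ is unmatched at $\mu$.

Let $\mu'$ be the object-optimal stable matching at $R'$. Since $\mu$ is stable at $R'$, it dominates $\mu'$. The two match the same agents and fill the objects equally. As $\mu_i$ is last on the new list whenever $i$ is matched, $\mu'_i=\mu_i$. Every object that $i$ prefers to $\mu_i$ at $R$ is filled at $\mu$ by agents with higher priority than $i$, so the same is true at $\mu'$. Hence $\mu'$ is stable at $R$ and dominates $\mu$. Therefore $\mu'=\mu$.

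The matchings that dominate $\mu$ at $R'$ form a subset of those that dominate it at $R$. This subset contains $\psi(R)$, and every agent ranks its members in the same way at both profiles. Thus $\psi(R')=\psi(R)$. Applying this to the members of a group one at a time gives joint width at most two.

Finally, suppose that $\psi$ is SA and $\psi_i(R)=c$. Then $\psi$ gives $c$ to $i$ at $((c),R_{-i})$. By Lemmas~\ref{lem:ef} and~\ref{lem:count}, DA matches $i$ at that profile, necessarily to $c$. By strategyproofness, she weakly prefers $\DA_i(R)$ to $c$. So $\DA(R)$ dominates $\psi(R)$ at every profile. This contradicts the efficiency of $\psi$ at any profile where DA is inefficient. The argument is the participation argument of Alva and Manjunath (2019) and P\'apai (2026).
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\small
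\item Abdulkadiro\u{g}lu, A., P. A. Pathak, and A. E. Roth (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. \emph{American Economic Review} 99, 1954--1978.
\item Alva, S., and V. Manjunath (2019). Strategy-proof Pareto-improvement. \emph{Journal of Economic Theory} 181, 121--142.
\item Balinski, M., and T. S\"onmez (1999). A tale of two mechanisms: Student placement. \emph{Journal of Economic Theory} 84, 73--94.
\item Do\u{g}an, B., and M. B. Yenmez (2020). Consistent Pareto improvement over the student-optimal stable mechanism. \emph{Economic Theory Bulletin} 8, 125--137.
\item Dubins, L. E., and D. A. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.
\item Erdil, A., and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98, 669--689.
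\item Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\item Gonczarowski, Y. A., and C. Thomas (2024). Structural complexities of matching mechanisms. arXiv:2212.08709.
\item Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125, 1297--1348.
\item Kojima, F. (2010). Impossibility of stable and nonbossy matching mechanisms. \emph{Economics Letters} 107, 69--70.
\item Kojima, F., and P. A. Pathak (2009). Incentives and stability in large two-sided matching markets. \emph{American Economic Review} 99, 608--627.
\item Ortega, J., G. Zhao, and G. Ziegler (2026). Efficiency adjustments break the logarithmic rank barrier. arXiv:2608.09984.
\item P\'apai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.
\item Roth, A. E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7, 617--628.
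\item Roth, A. E., and M. Sotomayor (1990). \emph{Two-Sided Matching}. Cambridge University Press.
\item Tang, Q., and J. Yu (2014). A new perspective on Kesten's school choice with consent idea. \emph{Journal of Economic Theory} 154, 543--561.
\item Wu, Q., and A. E. Roth (2018). The lattice of envy-free matchings. \emph{Games and Economic Behavior} 109, 201--211.
\end{list}

\end{document}
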